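\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\p}{\partial}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Natural operators on the variational bicomplex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all natural multilinear differential operators between the terms of the variational bicomplex of a fibred manifold whose base has dimension at least two. They have an explicit basis indexed by trees, and this basis does not depend on the dimension of the fibre. It follows that every natural operator between spaces of Lagrangians and functional forms, linear or not, is a multiple of the identity or of the differential of the Euler--Lagrange complex. The proof treats a natural operator as an invariant vector in a tensor module over a Lie algebra of vector fields.
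\end{abstract}

\vskip 10pt \noindent {\em Keywords:} natural operator, variational bicomplex, Euler--Lagrange complex, Witt algebra, Weyl algebra

\vskip 5pt \noindent {\em 2020 Math. Subj. Class.:} 58A32, 58A20, 58E30, 17B66

\section{Introduction}

Throughout, $n\ge 2$ and $m\ge 1$ are fixed integers, and manifolds are smooth.

Let $E$ be a fibred manifold with $n$-dimensional base and $m$-dimensional fibre. The differential forms on the infinite jet space $J^\infty E$ make up the variational bicomplex $(\Omega^{p,q},d_H,d_V)$, see \cite{A}. For $q\ge1$ the interior Euler operator $I$ is a projection of $\Omega^{n,q}$ onto the space $\cF^q$ of functional forms. We put $\cF^0=\Omega^{n,0}$, the space of Lagrangians. The operator $\delta=Id_V$ gives the complex
$$\cF^0\xrightarrow{\ \delta\ }\cF^1\xrightarrow{\ \delta\ }\cF^2\xrightarrow{\ \delta\ }\cdots,$$
whose first two arrows are the Euler--Lagrange and the Helmholtz operator. All these operators are natural, that is, they commute with fibred changes of coordinates. The problem is to find all the others.

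For the de Rham complex the answer is known. Palais \cite{P} characterized $d$ in 1959, and Rudakov \cite{R} and Terng \cite{T} treated linear operators between arbitrary tensor fields. Nonlinear natural operations on forms are polynomials in the forms and their differentials, see \cite{KMS,FH,NS}. Natural linear operators on the variational bicomplex are discussed by Anderson \cite[Chapter 5]{A}. Kol\'a\v r \cite{K} began the study of the uniqueness of the operators of the calculus of variations, and it was continued for the Helmholtz operator by Kol\'a\v r and Vitolo \cite{KV} and by Mikulski \cite{M1}. These three papers concern forms of a fixed order. For the complex on $J^\infty E$, Mikulski \cite{M2} proved uniqueness theorems under the assumption that the fibre has sufficiently large dimension. We know of no classification of operators with several arguments, in any fibre dimension.

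We solve the problem on $J^\infty E$ for every fibre dimension. Theorem \ref{main} gives a basis of the space of natural multilinear operators
$$\Omega^{p_1,q_1}\times\cdots\times\Omega^{p_l,q_l}\longrightarrow\Omega^{p,q}.$$
The basis is indexed by trees and is the same for all $m\ge1$. Nonlinear operators reduce to multilinear ones when no argument is a function (Lemma \ref{poly}). The linear operators are generated by $d_H$, $d_V$ and $I$ (Corollary \ref{linear}). Every natural operator $\cF^q\to\cF^{q'}$, not assumed to be linear, is a multiple of the identity or of $\delta$ (Corollary \ref{top}).

In contrast with the de Rham complex, there are bilinear operators which cannot be obtained from $d_H$, $d_V$, $I$ and the wedge product. The hypothesis $n\ge2$ cannot be dropped. We do not treat operators defined only on forms of bounded order, where further examples such as the Poincar\'e--Cartan form occur.

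Descriptions of natural operators by graphs, as in \cite{Ma}, usually need a large dimension, so that classical invariant theory has no relations. We avoid this by giving each argument of a multidifferential operator its own point of the base. A natural operator then becomes an invariant vector in a module over a Weyl algebra, and its support is a union of partial diagonals. Invariant theory is needed at only one point at a time, where there are no relations.

Section 2 fixes notation, constructs the operators attached to trees, and proves an extension lemma for modules over Weyl algebras. Section 3 contains the classification and its corollaries. Section 4 gives three examples.

\section{Preliminaries}

Since all questions are local, we take $E=\R^n\times V$ with $V=\R^m$. We write $T=\R^n$, and $o\in J^\infty E$ for the jet of the zero section at $x=0$.

\subsection{The variational bicomplex}
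The coordinates on $J^\infty E$ are $x^i$ and $u^a_\alpha$, and $\theta^a_\alpha=d_Vu^a_\alpha$ are the contact forms. An element of $\Omega^{p,q}$ has degree $p$ in the $dx^i$ and degree $q$ in the $\theta^a_\alpha$. It has \emph{order} $\le r$ if only $u^a_\alpha,\theta^a_\alpha$ with $|\alpha|\le r$ occur in it. All forms are locally of finite order.

We evaluate $\omega\in\Omega^{p,q}$ on a section $u$ and on variations $\phi_1,\dots,\phi_q\colon\R^n\to V$. The result is a $p$-form $\omega(u;\phi_1,\dots,\phi_q)$ on $\R^n$, which depends on the $\phi_j$ through a skew-symmetric multilinear differential operator. Put
$$\omega^{(k)}(u;\psi_1,\dots,\psi_k,\phi_1,\dots,\phi_q)=\p_{s_1}\cdots\p_{s_k}\,\omega\Big(u+\sum_js_j\psi_j;\phi_1,\dots,\phi_q\Big)\Big|_{s=0}.$$
Up to nonzero constants, $d_H\omega$ is the exterior derivative of $\omega(u;\phi_1,\dots,\phi_q)$, and $d_V\omega$ is the alternation of $\omega^{(1)}$. For $p=n$ and $q\ge1$, the form $I\omega$ is the average over $j$ of the forms obtained by removing all derivatives from $\phi_j$ by integration by parts. We have $I^2=I$ and $Id_VI=Id_V$, see \cite[Chapters 2 and 3]{A}.

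\subsection{Natural operators}
A map $\Phi\colon\prod_{i=1}^l\Omega^{p_i,q_i}\to\Omega^{p,q}$ is a \emph{natural operator} if the following two conditions hold.
\begin{itemize}
\item[(a)] For each $r$ there is an $N$ such that, for forms $\omega_i$ of order $\le r$, the form $\Phi(\omega_1,\dots,\omega_l)$ has order $\le N$, and its value at a point is a smooth function of that point and of the $N$-jets of the $\omega_i$ there.
\item[(b)] $\Phi$ commutes with pull-back by fibred local diffeomorphisms of $E$.
\end{itemize}
Operators on $\cF^q$ are defined in the same way. Fibred local diffeomorphisms act transitively on $J^\infty E$. Hence $\Phi$ is determined by its values at $o$ on forms with polynomial coefficients.

\subsection{Trees}\label{trees}
Let $J_1,\dots,J_l$ be disjoint finite sets, whose elements are called \emph{slots}, and let $J$ be their union. Let $A_i$ stand for a multilinear differential operator which takes functions $(f_j)_{j\in J_i}$ to a $p_i$-form on $\R^n$. If $J_i$ is empty, then $A_i$ is a $p_i$-form. For $j\in J_i$ and an $(n-p_i)$-form $\eta$, define the $n$-form $A_i^j(\eta;(f_{j'})_{j'\ne j})$ by
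$$\int f_j\,A_i^j\big(\eta;(f_{j'})_{j'\ne j}\big)=\int\eta\wedge A_i\big((f_{j'})_{j'\in J_i}\big)$$
for all compactly supported $f_j$.

We define two kinds of formal expressions by a simultaneous recursion.
\begin{itemize}
\item A \emph{monomial} is a product $d^{\epsilon_1}\alpha_1\wedge\cdots\wedge d^{\epsilon_s}\alpha_s$ of total degree at most $n$, where $s\ge0$, the $\alpha$'s are atoms and the $\epsilon$'s are $0$ or $1$. The empty product is $1$. The factors are ordered by the index $i$ of their outermost letter $A_i$.
\item An \emph{atom} is either $A_i((\eta_j)_{j\in J_i})$, of degree $p_i$, or $A_i^j(\eta;(\eta_{j'})_{j'\ne j})$, of degree $n$. Here the $\eta_j$ are monomials of degree $0$ and $\eta$ is a monomial of degree $n-p_i$.
\end{itemize}
A \emph{tree} of degree $p$ is a monomial of degree $p$ in which each of $A_1,\dots,A_l$ occurs exactly once. A slot is \emph{idle} if it is filled with the monomial $1$. A tree $\tau$ defines a $p$-form $\tau(A_1,\dots,A_l)$, and this operation commutes with diffeomorphisms of $\R^n$.

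Now fix bidegrees $(p_i,q_i)$ and $(p,q)$. Choose $k_i\ge0$ with $\sum_i(k_i+q_i)=q$, and let $J_i$ consist of $k_i$ \emph{derived} slots followed by $q_i$ \emph{contact} slots. Order $J$ in any way. For a bijection $\sigma\colon J\to\{1,\dots,q\}$ put
$$A_i^\sigma\big((f_j)_{j\in J_i}\big)=\omega_i^{(k_i)}\big(u;(f_j\phi_{\sigma(j)})_{j\in J_i}\big).$$
For a tree $\tau$ of degree $p$ define
\begin{equation}\label{Phi}
\Phi_\tau(\omega_1,\dots,\omega_l)(u;\phi_1,\dots,\phi_q)=\sum_\sigma\sgn(\sigma)\,\tau(A_1^\sigma,\dots,A_l^\sigma).
\end{equation}
We call $\tau$ \emph{reduced} if each $J_i$ has at most one idle derived slot. Two trees are \emph{equivalent} if they differ by permutations, within each $J_i$, of the derived slots and of the contact slots.

\begin{lemma}\label{natural}
$\Phi_\tau$ is a natural multilinear operator.
\end{lemma}

\begin{proof}
Condition (a) and invariance under diffeomorphisms of the base are clear. It remains to consider a change $u=\gamma(x,v)$ of fibre coordinates. Write $\gamma^{(s)}$ for the $s$-th derivative of $\gamma$ in $v$. Then
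$$(\gamma^*\omega)(v;\psi_1,\dots,\psi_q)=\omega(\gamma(v);\gamma'\psi_1,\dots,\gamma'\psi_q).$$
By the chain rule, $(\gamma^*\omega_i)^{(k_i)}(v;(\psi_j))$ is the sum of $\omega_i^{(k_i)}(\gamma(v);(\gamma'\psi_j))$ and of terms which have an argument $\gamma^{(s)}(\psi_{j_1},\dots,\psi_{j_s})$ with $s\ge2$. For $\psi_j=f_j\phi_{\sigma(j)}$ this argument equals
$$f_{j_1}\cdots f_{j_s}\,\gamma^{(s)}(\phi_{\sigma(j_1)},\dots,\phi_{\sigma(j_s)}).$$
It does not change when $\sigma$ is composed with the transposition of $j_1$ and $j_2$. So all these terms cancel in \eqref{Phi}.
\end{proof}

\subsection{Modules over Weyl algebras}
We use Kashiwara's theorem \cite[Theorem 1.6.1]{HTT} in the following form. Let $\cN$ be a module over the complex Weyl algebra in two groups of variables $z$ and $t$. Let $\cK$ be the common kernel of the variables $t$. Then the submodule of elements killed by a power of the ideal $(t)$ is $\cK\otimes\C[\p_t]$.

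\begin{lemma}\label{extension}
Let $Z$ be a complex vector space with linear coordinates $z$, and let $Z^\circ$ be the complement of finitely many linear subspaces of codimension at least $2$. Let $\cK$ be a module over the Weyl algebra of $Z$, regarded also as a quasi-coherent sheaf. Then every section $e$ of $\cK$ over $Z^\circ$ with $\p_ze=0$ is the restriction of some $\hat e\in\cK$ with $\p_z\hat e=0$.
\end{lemma}

\begin{proof}
Consider the polynomials $f$ for which $fe$ extends to $Z$. They form an ideal, which is nonzero by quasi-coherence and is stable under $\p_z$ because $\p_ze=0$. Hence it contains $1$, and $e$ extends to some $e_0\in\cK$.

Let $\cT\subseteq\cK$ be the submodule of elements supported on $Z\setminus Z^\circ$. The derivatives of $e_0$ form a $1$-cocycle in the de Rham complex of $\cT$, which is the Koszul complex of the operators $\p_z$. By Kashiwara's theorem, a module supported on a single subspace of codimension at least $2$ is free over a polynomial ring in two of the derivatives. So its de Rham cohomology vanishes in degrees $0$ and $1$. The module $\cT$ has a finite filtration with factors of this kind, so $H^1(\cT)=0$. We can therefore correct $e_0$ by an element of $\cT$.
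\end{proof}

\section{Classification of natural operators}

We first solve an algebraic problem. Let $\g$ be the Lie algebra of pairs $(X,g)$, where $X$ is a polynomial vector field on $\R^n$ with $X(0)=0$ and $g\in\gl(V)[x]$. It acts on $S=V[x]$, and it acts on $\Lambda^pT^*$ through the linear part of $X$.

Fix $p_i$ and $J_i$ as in \S\ref{trees}, and put $q=|J|$. Let $\cA_i$ be the $\g$-module of multilinear differential operators with polynomial coefficients from $S^{J_i}$ to $p_i$-forms. For a tree $\tau$ of degree $p$ and a bijection $\sigma\colon J\to\{1,\dots,q\}$ define
$$F_{\tau,\sigma}\colon\cA_1\otimes\cdots\otimes\cA_l\otimes S^{\otimes q}\to\Lambda^pT^*$$
as follows. Given $B_i\in\cA_i$ and $\phi_1,\dots,\phi_q\in S$, apply $\tau$ to the operators $(f_j)\mapsto B_i((f_j\phi_{\sigma(j)}))$ and evaluate at $0$. This is a homomorphism of $\g$-modules.

\begin{theorem}\label{key}
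The maps $F_{\tau,\sigma}$ form a basis of
$$\operatorname{Hom}_\g(\cA_1\otimes\cdots\otimes\cA_l\otimes S^{\otimes q},\Lambda^pT^*).$$
\end{theorem}

\begin{proof}
We may complexify. Introduce the set of \emph{points}
$$P=\{b_1,\dots,b_l\}\sqcup J\sqcup Y,\qquad Y=\{y_1,\dots,y_q\},$$
and a variable $x_a\in\C^n$ for each $a\in P$. Add one more point $0$, with $x_0=0$. The set $\{b_i\}\cup J_i$ is the $i$-th \emph{cluster}. As coordinates on $(\C^n)^P$ we may use
$$h_j=x_j-x_{b_i}\quad(j\in J_i),\qquad w=(x_{b_1},\dots,x_{b_l},x_{y_1},\dots,x_{y_q}).$$

Replace $B_i$ by its Schwartz kernel. This is a $p_i$-form in $x_{b_i}$ and a $V^*$-valued $n$-form in each $x_j$, and it is supported where $h_j=0$ for $j\in J_i$. Write $\phi_s$ as a function of $x_{y_s}$. The source of our maps becomes $\cB\otimes\bigotimes_{a\in P}U_a$, where
$$\cB=\C[w]\otimes\C[\p_h]\,\boldsymbol\delta(h),\quad U_{b_i}=\Lambda^{p_i}T^*,\quad U_j=\Lambda^nT^*\otimes V^*,\quad U_y=V.$$
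Put $\deg b_i=p_i$, $\deg j=n$, $\deg y=0$ and $U_0=(\Lambda^pT^*)^*$.

The dual space $\cN=\cB^*$ is a left module over the Weyl algebra of $(\C^n)^P$, with $(f\lambda)(v)=\lambda(fv)$ and $(\p\lambda)(v)=-\lambda(\p v)$. An operator which is surjective on $\cB$ gives an injective operator on $\cN$. In particular:
\begin{itemize}
\item[(i)] every nonzero polynomial in $h$ is injective on $\cN$;
\item[(ii)] every nonzero constant vector field which kills all $h_j$ is injective on $\cN$.
\end{itemize}

A $\g$-homomorphism is the same as an invariant vector
$$F\in\cN\otimes\bigotimes_{a\in P\cup\{0\}}U_a^*$$
for the action
\begin{equation}\label{action}
(X,g)\mapsto\sum_{a\in P}\big(X(x_a)\cdot\p_{x_a}+\operatorname{div}X(x_a)\big)+\sum_{a\in P\cup\{0\}}\rho_a\big(X'(x_a),g(x_a)\big).
\end{equation}
Here $X'$ is the Jacobian matrix and $\rho_a$ is the action of $\gl_n\oplus\gl_m$ on $U_a^*$. At each point this is Shen's action \cite{Sh} on the tensor product of a module over a Weyl algebra and a $\gl_n$-module. Such products were studied for arbitrary simple Weyl modules in \cite{LLZ}. As is done there, we shall use interpolation to extract from the action operators on separate tensor factors.

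For a partition $\pi$ of $P\cup\{0\}$, let $Z_\pi$ be the subspace on which $x_a=x_{a'}$ whenever $a$ and $a'$ lie in the same block. Let $Z_\pi^\circ\subseteq Z_\pi$ be the open subset on which there are no other coincidences. Its complement in $Z_\pi$ is a union of subspaces of codimension $n\ge2$. The block containing $0$ is the \emph{root block}. Let $F\ne0$ be invariant.

\medskip
\noindent{\bf Claim 1.} The support of $F$ is a union of subspaces $Z_\pi$.

\smallskip
By \eqref{action}, the annihilator of $F$ in $\C[w,h]$ is stable under the vector fields $\sum_aX(x_a)\cdot\p_{x_a}$. These fields are tangent to each $Z_\pi^\circ$ and span its tangent spaces. So the annihilator restricts to the zero ideal or to the unit ideal on each $Z_\pi^\circ$. This proves Claim 1.

\medskip
Let $Z=Z_\pi$ be an irreducible component of the support, and put $Z^\circ=Z_\pi^\circ$. The other components do not meet $Z^\circ$. Let $\Gamma$ be the bipartite graph whose vertices are the clusters and the blocks of $\pi$, with one edge for each $a\in P\setminus Y$, joining the cluster of $a$ to the block of $a$.

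Choose a \emph{centre} $c_\beta$ in every block $\beta$, taking $0$ in the root block. If $\Gamma$ is a tree, take in each other block the edge which leads towards the root block. Put
$$z_\beta=x_{c_\beta},\qquad t_a=x_a-z_\beta\quad(a\in\beta\setminus\{c_\beta\}).$$
The $z_\beta$ of the non-root blocks are coordinates on $Z$, and $Z$ is defined by $t=0$. Let $\cK\subseteq\cN$ be the common kernel of the $t_a$.

By Kashiwara's theorem, the restriction of $F$ to a neighbourhood of $Z^\circ$ is a section over $Z^\circ$ of $\cK\otimes\bigotimes_\beta M_\beta$. Here $M_\beta$ is the space of multilinear maps which take finite jets at $t_a=0$ of $U_a$-valued polynomials, $a\in\beta\setminus\{c_\beta\}$, to $U_{c_\beta}^*\otimes\Lambda^nT^*$. For the root block the values lie in $\Lambda^pT^*$. The factor $\Lambda^nT^*$ accounts for the divergence term at the centre in \eqref{action}. Each $M_\beta$ is a $\g$-module.

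\medskip
\noindent{\bf Claim 2.} Near $Z^\circ$ we have $F=\sum_ve_v\otimes v$, where $v$ runs through a basis of $\bigotimes_\beta M_\beta^\g$ and the $e_v$ are sections of $\cK$ over $Z^\circ$ with $\p_ze_v=0$.

\smallskip
In the coordinates $(z,t)$, the operator \eqref{action} is the sum of the fields $X(z_\beta)\cdot\p_{z_\beta}$ over the non-root blocks, and of the actions on the separate factors $M_\beta$ of the elements
$$\big(X(z_\beta+t)-X(z_\beta),\ g(z_\beta+t)\big)\in\g.$$
All coefficients depending on $z$ stand on the left. On $F$, only the jets of $(X,g)$ of some bounded order at the points $z_\beta$ contribute.

On $Z^\circ$ these points are distinct. By Hermite interpolation, the jets can be prescribed independently, subject only to $X(0)=0$. So, locally on $Z^\circ$, we can take linear combinations of the equations $(X,g)F=0$, with regular functions of $z$ as coefficients, which isolate any one jet coefficient at any one block. It follows that $F$ is killed by every $\p_{z_\beta}$, and by $\g$ acting on each $M_\beta$ separately. This proves Claim 2.

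\medskip
\noindent{\bf Claim 3.} Suppose that $M_\beta^\g\ne0$. Then $\beta$ contains either no slot and no point of $Y$, or exactly one slot and one point of $Y$. In the second case $V^*$ and $V$ are contracted. Apart from this contraction, $M_\beta^\g$ has a basis consisting of the maps
$$(\alpha_a)\mapsto\bigwedge_{a\in\beta\setminus\{c_\beta\}}d^{\epsilon_a}\alpha_a\,(0),\qquad\epsilon_a\in\{0,1\},$$
of total degree $n-\deg c_\beta$, or of total degree $p$ for the root block.

\smallskip
The linear vector fields in $\g$ form $\gl_n$. A $\gl_n$-homomorphism $(T^*)^{\otimes s}\to\Lambda^{s'}T^*$ vanishes unless $s=s'$, and then it is a multiple of the alternation. The jets of forms are sums of the direct summands $\operatorname{Sym}^kT^*\otimes\Lambda^eT^*$ of tensor powers of $T^*$, and the alternation kills those with $k\ge2$. Thus only the displayed maps can occur. They are invariant, and they are linearly independent because their degree is at most $n$.

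In particular, the degrees of all points of $\beta\cap P$ and the $\epsilon_a$ add up to $n$, or to $p\le n$ for the root block. A slot has degree $n$. So $\beta$ contains at most one slot, and if it contains one, then all $\epsilon_a$ vanish. The scalars in $\gl_m$ show that $\beta$ has as many slots as points of $Y$. Finally, the only $\gl_m$-invariant in $V\otimes V^*$ is the contraction, up to a scalar. When no derivatives occur, it is invariant under $\gl_m[x]$. This proves Claim 3.

\medskip
\noindent{\bf Claim 4.} The graph $\Gamma$ is a tree.

\smallskip
Some $e_v$ is nonzero. By Lemma \ref{extension} there is a nonzero $\hat e\in\cN$ with
\begin{equation}\label{flat}
t_a\hat e=0,\qquad\p_{z_\beta}\hat e=0
\end{equation}
for all $a$ and all non-root $\beta$.

Suppose that $\Gamma$ has a cycle. The cycle enters and leaves each of its clusters through two distinct points. Add up the differences of the corresponding variables. The components of the sum are nonzero linear forms in $h$ which vanish on $Z$. They kill $\hat e$, contrary to (i).

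Suppose that $\Gamma$ has a connected component which does not contain the root block. Translate all points in the blocks of this component by the same vector. The resulting constant vector field is a nonzero combination of the $\p_{z_\beta}$. It kills all $h_j$, because every cluster is moved as a whole or not at all. It also kills $\hat e$, contrary to (ii). This proves Claim 4.

\medskip
By Claims 3 and 4, the projection from $Z$ to the space of the variables $h$ is an isomorphism. So the ideal of $Z$ is generated by the components of $w-\lambda(h)$ for a linear map $\lambda$. The quotient of $\cB$ by this ideal is $\C[\p_h]\boldsymbol\delta(h)$, and the $\p_z$ act on it as the $\p_h$. Hence the solutions of \eqref{flat} form a one-dimensional space.

This space is spanned by the functional $e_Z$ which restricts a kernel to $Z$ and integrates it over $Z$. This makes sense on real points, since $Z$ is transversal to $h=0$ and the restricted kernel is supported at the origin. By Lemma \ref{extension}, each $e_v$ is a multiple of the restriction of $e_Z$.

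Let $v$ be a product of the basis vectors in Claim 3. We compute $e_Z\otimes v$ by integrating over the $z_\beta$, starting from the leaves of $\Gamma$. In the $i$-th cluster, one point lies in the block towards the root, and every other point is the centre of a block further from the root. Each of these latter blocks supplies a monomial in the atoms already computed. This monomial has degree $0$ if the centre is a slot, and degree $n-p_i$ if the centre is $b_i$.

Integration over these centres gives the atom $A_i((\eta_j))$ if the point towards the root is $b_i$. It gives the atom $A_i^j(\eta;(\eta_{j'}))$ if that point is the slot $j$. The root block gives a monomial of degree $p$, evaluated at $0$. The points of $Y$ are matched with the slots by a bijection $\sigma$, and each multiplies its slot by $\phi_{\sigma(j)}$. Thus
$$e_Z\otimes v=\pm F_{\tau,\sigma}.$$
Read backwards, this construction shows that each pair $(\tau,\sigma)$ comes from exactly one pair $(\pi,v)$ for which $\Gamma$ is a tree.

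We can therefore subtract from $F$ a combination of maps $F_{\tau,\sigma}$ supported on $Z$ so that the difference vanishes near $Z^\circ$. The difference is invariant and has smaller support. There are finitely many subspaces $Z_\pi$, so by induction the $F_{\tau,\sigma}$ span.

All subspaces $Z$ which come from trees have dimension $nq$, so none contains another. By (i), the restriction of $e_Z$ to $Z^\circ$ is nonzero. Restricting a linear relation among the $F_{\tau,\sigma}$ to each $Z^\circ$ and using Claim 3, we see that it is trivial.
\end{proof}

\begin{theorem}\label{main}
Let $n\ge2$ and $m\ge1$. The natural multilinear operators
$$\Omega^{p_1,q_1}\times\cdots\times\Omega^{p_l,q_l}\to\Omega^{p,q}$$
have a basis consisting of the $\Phi_\tau$. Here $(k_1,\dots,k_l)$ runs through the solutions of $\sum_i(k_i+q_i)=q$, and $\tau$ runs through representatives of the equivalence classes of reduced trees of degree $p$. In particular this space has finite dimension, independent of $m$.
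\end{theorem}

\begin{proof}
Let $\Phi$ be natural and multilinear. A polynomial form $\omega_i$ of degree $k_i$ in the variables $u^a_\alpha$ is determined by the operator $\omega_i^{(k_i)}(0;\,\cdot\,)\in\cA_i$. In this way such forms are identified with the operators which are symmetric in the derived slots and skew-symmetric in the contact slots.

Let $G$ be the group of permutations of $J$ which preserve each $J_i$ and the type of each slot. Let $\Pi$ be the projection, given by averaging over $G$ with signs on the contact slots, from $\bigotimes_i\cA_i$ onto the operators with these symmetries.

The algebra $\g$ consists of projectable vector fields on $E$ whose flows fix $o$ and preserve the degree in $u$. For each $(k_1,\dots,k_l)$, composing $\Pi$ with the value of $\Phi$ at $o$ therefore gives a $\g$-homomorphism
$$F\colon\cA_1\otimes\cdots\otimes\cA_l\otimes S^{\otimes q}\to\Lambda^pT^*.$$
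The scalars in $\gl_m$ force $F=0$ unless $\sum_i(k_i+q_i)=q$. In that case Theorem \ref{key} applies. Since $F$ is skew-symmetric in the $\phi_s$ and $F=F\Pi$, it is a combination of the maps $F_\tau\Pi$, where $F_\tau=\sum_\sigma\sgn(\sigma)F_{\tau,\sigma}$.

The map $F_\tau\Pi$ is the one which corresponds to $\Phi_\tau$. By Lemma \ref{natural}, $\Phi$ minus a suitable combination of the $\Phi_\tau$ is a natural operator which vanishes at $o$. So it is zero.

It remains to find the relations. A permutation $g\in G$ sends $F_\tau$ to $\sgn(g)F_{g\tau}$. Hence
$$F_\tau\Pi=\frac1{|G|}\sum_{g\in G}\sgn(g')\,F_{g\tau},$$
where $g'$ is the restriction of $g$ to the derived slots. The letters $A_i$ are labelled, so the stabilizer of $\tau$ in $G$ consists exactly of the elements which move only idle slots. The $F_\tau$ are linearly independent by Theorem \ref{key}. Therefore $F_\tau\Pi\ne0$ if and only if $\tau$ is reduced. Equivalent trees give the same map up to sign, and inequivalent reduced trees give independent maps.
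\end{proof}

We next drop the assumption of multilinearity.

\begin{lemma}\label{poly}
Suppose that $(p_i,q_i)\ne(0,0)$ for all $i$. Then every natural operator $\Phi\colon\prod_i\Omega^{p_i,q_i}\to\Omega^{p,q}$ is a finite sum of natural multilinear operators, evaluated on the arguments $\omega_i$ with repetitions and omissions allowed.
\end{lemma}

\begin{proof}
Fix $r$ and an integer $c>r$. On forms of order $\le r$, the value of $\Phi$ at $o$ is a smooth map between finite-dimensional spaces. It commutes with the dilations $(x,u)\mapsto(sx,s^cu)$, $s>0$.

Under these dilations $x^i$ and $dx^i$ have weight $1$, while $u^a_\alpha$ and $\theta^a_\alpha$ have weight $c-|\alpha|>0$ for $|\alpha|\le r$. Since $(p_i,q_i)\ne(0,0)$, all weights on the source are positive. A smooth function which is homogeneous for positive weights is a polynomial \cite[24.1]{KMS}. So on forms of order $\le r$ the operator $\Phi$ is the sum of its Taylor terms at $\omega_1=\cdots=\omega_l=0$.

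The polarizations of these terms do not depend on $r$ and are natural multilinear operators. Only finitely many of them are nonzero. Indeed, a tree with $q$ slots contains at most $q$ letters with slots, and at most $q+1$ monomials, counting the tree itself. Every letter without slots has positive degree, so each monomial has at most $n$ such factors. Now apply Theorem \ref{main}.
\end{proof}

\begin{corollary}\label{linear}
The natural linear operators from $\Omega^{p,q}$ to the terms of the bicomplex have the following basis.
\begin{itemize}
\item[(1)] For $p<n$: \ $1,\ d_H,\ d_V,\ d_Hd_V$.
\item[(2)] For $p=n$ and $q\ge1$: \ $1,\ I,\ d_V,\ d_VI,\ Id_V,\ d_VId_V$.
\item[(3)] For $p=n$ and $q=0$: \ $1,\ d_V,\ Id_V,\ d_VId_V$.
\end{itemize}
\end{corollary}

\begin{proof}
There is only one letter $A$, so all its arguments are equal to $1$. The trees $A(1,\dots,1)$ and $dA(1,\dots,1)$ are reduced when $k\le1$. They give $1$ and $d_V$, and for $p<n$ also $d_H$ and $d_Hd_V$.

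The tree $A^j(1;1,\dots,1)$ exists only for $p=n$. If $j$ is a contact slot, then it is reduced for $k=0,1$, and we obtain $I$ and $d_VI$. If $j$ is a derived slot, then it is reduced for $k=1,2$. Call the two resulting operators $\Psi_1$ and $\Psi_2$.

By the description of $I$ in \S2.1, $Id_V$ is a nonzero multiple of $\Psi_1$ plus, when $q\ge1$, a multiple of $d_VI$. Differentiation in $u$ commutes with integration by parts, so $d_V\Psi_1$ is a nonzero multiple of $\Psi_2$. Since $d_V^2=0$, the same holds for $d_VId_V$.
\end{proof}

\begin{corollary}\label{top}
Let $n\ge2$ and $m\ge1$. The operators below are not assumed to be linear.
\begin{itemize}
\item[(a)] Every natural operator $\prod_i\Omega^{n,q_i}\to\Omega^{p,q}$ is constant if $p<n$, and the constant is zero unless $(p,q)=(0,0)$. If $p=n$, it is a sum of linear operators in the separate arguments.
\item[(b)] Every natural operator $\cF^q\to\cF^{q'}$ is a multiple of the identity if $q'=q$, is a multiple of $\delta$ if $q'=q+1$, and is zero otherwise.
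\end{itemize}
\end{corollary}

\begin{proof}
(a) If all $p_i=n$, then every atom has degree $n$, whereas all its arguments must have degree $0$. So all arguments are equal to $1$, and a tree consists of at most one atom. Apply Lemma \ref{poly} and Theorem \ref{main}.

(b) Let $I$ act as the identity on $\Omega^{n,0}$. For a natural operator $\Phi\colon\cF^q\to\cF^{q'}$, the operator $\Phi I=I\Phi I$ is natural on $\Omega^{n,q}$. By (a) it is a combination of the operators in Corollary \ref{linear}. Multiply these by $I$ on both sides and use $Id_VI=Id_V$ and $Id_VId_V=Id_V^2=0$. Only multiples of $I$ and of $Id_V$ remain.
\end{proof}

\section{Examples}

\noindent{\bf Example 4.1.} Consider bilinear operators $\Omega^{p,1}\times\Omega^{0,0}\to\Omega^{p,1}$, written as functions of $(\omega,f)$. There is one slot, and it is a contact slot. For $p<n$ the trees are $A_1(1)\wedge A_2$ and $A_1(A_2)$. They give $f\omega$ and the operator
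$$(\omega\star f)(u;\phi)=\omega(u;f(u)\phi).$$
In terms of the total derivatives $D$,
$$\Big(\sum_{a,\alpha}\theta^a_\alpha\wedge\omega_a^\alpha\Big)\star f=\sum_{a,\alpha}\sum_{\gamma\le\alpha}\binom\alpha\gamma\,(D^{\alpha-\gamma}f)\,\theta^a_\gamma\wedge\omega_a^\alpha.$$
For reasons of bidegree, the only such operators obtainable from $d_H$, $d_V$, $I$ and $\wedge$ are the multiples of $f\omega$. So $\star$ is not among them. For $p=n$ there are two more trees, and a basis is $f\omega$, $\omega\star f$, $fI\omega$, $I(f\omega)$.

\medskip
\noindent{\bf Example 4.2.} By Corollary \ref{top}(a), there is no nonzero natural operator $\Omega^{n,0}\to\Omega^{n-1,1}$. Thus no rule, linear or not, assigns a boundary term of the first variation formula naturally to Lagrangians of all orders. Compare the discussion of Poincar\'e--Cartan forms in \cite[Chapter 5]{A}. Likewise there is no nonzero natural bilinear operator $\cF^{q_1}\times\cF^{q_2}\to\cF^q$.

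\medskip
\noindent{\bf Example 4.3.} The results fail for $n=1$. In that case, for $\omega\in\Omega^{1,q}$ with $q\ge1$, there is a unique $\Theta\omega\in\Omega^{0,q}$ with $\omega-I\omega=d_H\Theta\omega$. By uniqueness, $\Theta$ is natural, and it is not in the list of Corollary \ref{linear}. Moreover,
$$\lambda\mapsto I\big(\Theta d_V\lambda\wedge d_V\lambda\big)$$
is a natural quadratic operator $\cF^0\to\cF^2$. For $m=1$ and $\lambda=\frac12u_x^2\,dx$ its value is $\pm I(u_x^2\,\theta\wedge\theta_x\wedge dx)$. This is nonzero, because $\int u_x^2(\phi_1\phi_2'-\phi_2\phi_1')\,dx$ does not vanish identically for compactly supported $\phi_1,\phi_2$. In the proof of Theorem \ref{key}, the hypothesis $n\ge2$ is used only when Lemma \ref{extension} is applied.

\begin{thebibliography}{KMS}
\bibitem[A]{A} I. M. Anderson, \emph{The Variational Bicomplex}, manuscript, Utah State University, 1989.
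\bibitem[FH]{FH} D. S. Freed and M. J. Hopkins, Chern--Weil forms and abstract homotopy theory, \emph{Bull. Amer. Math. Soc.} 50 (2013).
\bibitem[HTT]{HTT} R. Hotta, K. Takeuchi and T. Tanisaki, \emph{D-Modules, Perverse Sheaves, and Representation Theory}, Birkh\"auser, 2008.
\bibitem[K]{K} I. Kol\'a\v r, Natural operators related with the variational calculus, in \emph{Differential Geometry and Its Applications (Opava, 1992)}, Silesian University, 1993.
\bibitem[KMS]{KMS} I. Kol\'a\v r, P. W. Michor and J. Slov\'ak, \emph{Natural Operations in Differential Geometry}, Springer, 1993.
\bibitem[KV]{KV} I. Kol\'a\v r and R. Vitolo, On the Helmholtz operator for Euler morphisms, \emph{Math. Proc. Cambridge Philos. Soc.} 135 (2003).
\bibitem[LLZ]{LLZ} G. Liu, R. Lu and K. Zhao, Irreducible Witt modules from Weyl modules and $\gl_n$-modules, \emph{J. Algebra} 511 (2018).
\bibitem[Ma]{Ma} M. Markl, Natural differential operators and graph complexes, \emph{Differential Geom. Appl.} 27 (2009).
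\bibitem[M1]{M1} W. M. Mikulski, On naturality of the Helmholtz operator, \emph{Arch. Math. (Brno)} 41 (2005).
\bibitem[M2]{M2} W. M. Mikulski, Uniqueness results for operators in the variational sequence, \emph{Ann. Polon. Math.} 95 (2009).
\bibitem[NS]{NS} J. Navarro and J. B. Sancho, Natural operations on differential forms, \emph{Differential Geom. Appl.} 38 (2015).
\bibitem[P]{P} R. S. Palais, Natural operations on differential forms, \emph{Trans. Amer. Math. Soc.} 92 (1959).
\bibitem[R]{R} A. N. Rudakov, Irreducible representations of infinite-dimensional Lie algebras of Cartan type, \emph{Math. USSR Izv.} 8 (1974).
\bibitem[Sh]{Sh} G. Shen, Graded modules of graded Lie algebras of Cartan type I, \emph{Sci. Sinica Ser. A} 29 (1986).
\bibitem[T]{T} C.-L. Terng, Natural vector bundles and natural differential operators, \emph{Amer. J. Math.} 100 (1978).
\end{thebibliography}

\end{document}
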